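# The exact power of adaption and randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how much adaptive randomized algorithms can gain over non-adaptive ones when approximating a linear operator from $n$ linear measurements. The maximal gain is of order $n$ on convex sets, $n/\sqrt{\log n}$ on symmetric convex sets, and $\sqrt n$ for Hilbert targets. This settles the question of Krieg, Novak and Ullrich on the optimal logarithmic factors. The main tool is a pipelined bucket search that resembles the search of Nakos, Shi, Woodruff and Zhang. We also prove a conjecture of Kunsch, Novak and Wnuk on the embedding $\ell_1\to\ell_\infty$.

## 1. The problem and the results

Let $S:X\to Y$ be a bounded linear operator between real Banach spaces. Let $F\subset X$ be nonempty, bounded and convex. An algorithm $\mathcal A$ approximates $Sf$ from the exact values of at most $n$ continuous linear functionals of $f$. Its error is $\sup_{f\in F}\mathbb E\|Sf-\mathcal A(f)\|$. Algorithms are measurable in the sense of [KNU2]. We write
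$$e_n^{\rm ran}(S,F)\le e_n^{\text{ran-non}}(S,F)\le a_n(S,F)$$
for the minimal errors of adaptive randomized, non-adaptive randomized, and deterministic affine algorithms.

The *maximal gain* on a class of problems is the least $G(n)$ such that $a_{2n-1}\le G(n)\,e_n^{\rm ran}$ throughout the class.

### What was known

Novak [No] asked whether adaption helps randomized algorithms for linear problems. It does, by Heinrich (see [He2]) for function values and by Kunsch, Novak and Wnuk [KNW] for general functionals. The best bounds on the order of $G(n)$ were as follows.

| $F$ | $Y$ Hilbert | $Y$ Banach |
|---|---|---|
| unit ball of a Hilbert space | $1$ | between $\sqrt{n/\log n}$ and $\sqrt n$ |
| convex, symmetric | between $\sqrt{n/\log n}$ and $\sqrt n$ | between $n/\log n$ and $n$ |
| convex | between $\sqrt{n/\log n}$ and $\sqrt n$ | between $n/\log n$ and $n$ |

The entry $1$ is due to Novak (see [KNU1]). The lower bounds are from [KNW, KW1]. The upper bounds are from [Ul, KNU2], following [KNU1]. In particular, [KNU2, Theorem 1.1] states that for every convex $F$,
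$$a_{2n-1}\le 27\,n\,e_n^{\rm ran},\qquad\text{and}\qquad a_{2n-1}\le \tfrac{27}{2}\sqrt n\,e_n^{\rm ran}\ \text{ if $Y$ is Hilbert.}\tag{1}$$

In [KNU1], determining the logarithmic factors is called "probably a very hard problem", even in the symmetric case. It is again listed as open in [KNU2] (October 2026).

### What is new

**Theorem 1.** For $n\ge2$, the maximal gain has the following order, with absolute constants.

| $F$ | $Y$ Hilbert | $Y$ Banach |
|---|---|---|
| unit ball of a Hilbert space | $1$ | $\sqrt{n/\log n}$ |
| convex, symmetric | $\sqrt n$ | $n/\sqrt{\log n}$ |
| convex | $\sqrt n$ | $n$ |

The same table holds with $e_{2n-1}^{\text{ran-non}}$ in place of $a_{2n-1}$.

All five gaps are thus closed. The extremal examples need new algorithms. For $F\subset\mathbb R^m$, write $e_n(F,\ell_q)$ when $S$ is the identity into $\ell_q^m$. Let $B_p^m$ be the unit ball of $\ell_p^m$, and let $\Delta^m=\{x\ge0:\sum_i x_i\le1\}$.

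**Theorem 2.** Let $1\le p\le2$, $p<q<\infty$, $K\ge1$, $n\ge2$ and $m\le\exp(n^K)$. With $C=C(p,q,K)$:

- (a) $e_n^{\rm ran}(B_p^m,\ell_q)\le C\,n^{1/q-1/p}$;
- (b) $e_n^{\rm ran}(B_p^m,\ell_\infty)\le C\,n^{-1/p}\sqrt{\log n}$;
- (c) $e_n^{\rm ran}(\Delta^m,\ell_\infty)\le C/n$.

For $m\ge2n$, the orders in (a) and (b) are optimal.

The previous bounds were $(\log\log(m/n)/n)^{1/p-1/q}$ for (a) [KW2] and $((\log n+\log\log m)/n)^{1/p}$ for (b) [KW1]. The latter already gives (b) for $p=2$.

It was not known whether adaptive algorithms on $B_1^m$ need any restriction on $m$ [Kr]. They do.

**Theorem 3.** If $n\ge1$, $0<\eta\le1/6$ and $m\ge\eta^{-200^n}$, then $e_n^{\rm ran}(B_1^m,\ell_\infty)\ge\frac12-3\eta$. Consequently, the embedding $\ell_1\to\ell_\infty$ has $e_n^{\rm ran}=\frac12$ for all $n\ge1$, and $e_n^{\rm ran}(S,B_X)\to0$ is possible only for compact $S$.

The value $\frac12$ was conjectured in [KNW] for non-adaptive algorithms and suggested there for adaptive ones. That paper proved the non-adaptive lower bound $1/100$.

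Our method also improves adaptive sparse recovery. Let $x_{-k}$ be $x$ with its $k$ largest entries in absolute value set to zero. Padding with zeros, we assume $m\ge16$. Put
$$\Phi(k)=k\Big(1+\frac{\log\log m}{\log(k+1)}\Big).$$

**Theorem 4.** For $0<\varepsilon\le1$, $O(\Phi(k/\varepsilon))$ adaptive measurements of $x\in\mathbb R^m$ suffice to find $\hat x$ with $\|x-\hat x\|_2\le(1+\varepsilon)\|x_{-k}\|_2$, with probability at least $7/8$.

This is $O(k/\varepsilon)$ whenever $k/\varepsilon\ge(\log m)^\delta$ for a fixed $\delta>0$. The previous bound was $O(k\log\log\frac mk+\frac k\varepsilon\log\log\frac1\varepsilon)$ [NSWZ], improving on [IPW]. The known lower bound is $\Omega(k/\varepsilon+\log\log m)$; see [PW, KP].

The examples for Theorem 1 depend on $n$, and our constants are very large. We do not address the separate question in [KNU2] of whether the index $2n-1$ can be replaced by $n$.

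### The idea

Our search resembles the scheme of Nakos, Shi, Woodruff and Zhang [NSWZ, Section 3]. They hash so finely that *every* bucket is at most one spike plus small noise. They then run the one-sparse search of [IPW] in many buckets, let some searches fail, and subtract what was found.

We apply a similar isolation at every scale, and we subtract from measurements that have *already been taken*. Searches at different scales share a measurement, with very different weights. Once the more advanced searches have estimated their spikes, their contributions can be cancelled, which exposes the answer to a less advanced search. This resembles superposition coding [Co]. With a suitable schedule, the searches share their $\log\log m$ cost.

Below, $c$ and $C$ denote positive constants.

## 2. Searching many buckets at once

**Proposition 5.** Let $J_1,\dots,J_k$ be a known partition of $[m]$ into possibly empty buckets. There is a randomized algorithm that makes at most $C\Phi(k)$ measurements of $x\in\mathbb R^m$ and returns at most one index per bucket, with the following guarantee. If $i\in J_j$ and $x_i^2\ge0.9\|x_{J_j}\|_2^2>0$, then $i$ is returned with probability at least $0.9$.

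### 2.1 Cells and isolation

For each $i\in[m]$, draw independently a uniform $\theta_i\in[0,1)$, a uniform sign $\sigma_i$, and a standard Gaussian $g_i$. Measure $\gamma_j=\sum_{i\in J_j}g_ix_i$ for each $j$. For $i\in J_j$ put $u_i=x_i/|\gamma_j|$, or $u_i=0$ if $\gamma_j=0$. Any linear functional of $u$ now costs one measurement.

Let $b_\ell=2^{10\cdot3^\ell}$, so that $b_{\ell+1}=b_\ell^3$. The *cells of level $\ell$* are the $b_\ell^{28}$ equal half-open subintervals of $[0,1)$. Let $L\ge0$ be minimal with $b_{L+1}^{28}\ge100m$. Then $L=O(\log\log m)$.

A cell of level $\ell$ has $b_\ell^{56}$ subcells of level $\ell+1$. Label them by the strings $(d_1,\dots,d_{56})\in\{0,\dots,b_\ell-1\}^{56}$. On the subcell with this label, define
$$\varphi_\ell(\theta)=(1,d_1/b_\ell,\dots,d_{56}/b_\ell).$$
Its coordinates are numbered $0,\dots,56$. For a cell $I$ of level $\ell$, put
$$M_j(I)=\sum_{i\in J_j,\ \theta_i\in I}\sigma_iu_i\,\varphi_\ell(\theta_i).$$
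The *leader* of $I$ in bucket $j$ is the index in this sum with the largest $|x_i|$, with ties broken by index. Let $R_j(I)$ be the sum without its leader. Define
$$\Xi_{j,\ell}=\max\Big\{\|u_{J_j}\|_2,\ \ b_\ell^7\max_{I\text{ of level }\ell}\|R_j(I)\|_\infty\Big\}.$$
Then $\|M_j(I)\|_\infty\le2\Xi_{j,\ell}$. Since $\Xi_{j,\ell}$ controls all cells of its level, it applies however the algorithm chooses its cell.

**Lemma 6.** $\Pr(\Xi_{j,\ell}>t)\le4/t$ for all $t>0$.

*Proof.* We may assume $x_{J_j}\ne0$. Let $v=x_{J_j}/\|x_{J_j}\|_2$, and define $\Xi'$ like $\Xi_{j,\ell}$ with $v$ in place of $u$. Then $\Xi_{j,\ell}=\Xi'/|\gamma|$, where $\gamma$ is a standard Gaussian independent of $\Xi'$.

Let $\tau_I$ be the sum of $v_i^2$ over the non-leaders in $I$. Given the $\theta_i$, each of the 57 coordinates of the remainder is a Rademacher sum with fourth moment at most $3\tau_I^2$.

For each non-leader $i$, the other indices in $I$ carry squared mass at least $\tau_I$. Hence $\tau_I^2\le\sum v_i^2v_{i'}^2$, summed over ordered pairs $i\ne i'$ in $I$. Two indices share a cell with probability $b_\ell^{-28}$, so $\mathbb E\sum_I\tau_I^2\le b_\ell^{-28}$.

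It follows that $\mathbb E(\Xi')^4\le1+3\cdot57$, so $\mathbb E\,\Xi'\le4$. Finally, $\Pr(|\gamma|<\Xi'/t)\le\mathbb E\,\Xi'/t$. ∎

### 2.2 The algorithm

**Start.** For each $j$, measure coordinate $0$ of $M_j(I)$ for all cells $I$ of level $0$. Let $I_{j,0}$ be a cell where it is largest in absolute value. This costs $O(k)$ measurements.

**Steps.** For $0\le\ell\le L$, *step $(j,\ell)$* uses an estimate $\hat M=\hat M_{j,\ell}$ of $M_{j,\ell}:=M_j(I_{j,\ell})$, defined below. We set $M_j(\emptyset)=0$.

- If $I_{j,\ell}=\emptyset$ or $|\hat M_0|<1/b_\ell$, put $I_{j,\ell+1}=\emptyset$. The search is abandoned.
- Otherwise, let $I_{j,\ell+1}$ be the subcell of $I_{j,\ell}$ whose digits $d_s$ are nearest to $b_\ell\hat M_s/\hat M_0$.

At the end, return an index $i\in J_j$ with $\theta_i\in I_{j,L+1}$, if there is one.

**Shared measurements.** Split the levels $0,\dots,L$ into consecutive *stages* of $h=\lfloor\log_2k\rfloor+1$ levels; the last may be shorter. Run the stages in order.

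In a stage with top level $\ell^*$, put $\delta_\ell=2^{\ell^*-\ell}\le k$, and assign step $(j,\ell)$ to time $j-\delta_\ell$. There are fewer than $2k$ times, and each has at most one step of each level. Divide the steps of each time into three *packets*: level $\ell^*$ alone, the even levels below $\ell^*$, and the odd levels below $\ell^*$. For each packet $\mathcal P$, measure the 57 coordinates of
$$y=\sum_{(j,\ell)\in\mathcal P}b_\ell^5\,M_{j,\ell}.$$
The total cost is $O(k\lceil(L+1)/h\rceil)=O(\Phi(k))$.

**Cancellation.** For $\ell<\ell^*$, the next step of the same search supplies a more accurate estimate of $M_{j,\ell}$:
$$\tilde M_{j,\ell}=(\hat M_{j,\ell+1})_0\cdot\varphi_\ell(I_{j,\ell+1}).$$
Here $\varphi_\ell(I_{j,\ell+1})$ is the constant value of $\varphi_\ell$ on that cell, and $\varphi_\ell(\emptyset)=0$. For $(j,\ell)\in\mathcal P$, define
$$\hat M_{j,\ell}=b_\ell^{-5}\Big(y-\sum_{(j',\ell')\in\mathcal P,\ \ell'>\ell}b_{\ell'}^5\,\tilde M_{j',\ell'}\Big).\tag{2}$$

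**The schedule can be executed.** We claim that $\hat M_{j,\ell}$ and $I_{j,\ell+1}$ are determined by measurements made strictly before time $j-\delta_\ell/2$. In particular, everything about bucket $j$ in this stage is known before time $j$.

Induct on $j$, and then on $\ell$. The packet of $(j,\ell)$ is measured at time $j-\delta_\ell$. Each $(j',\ell')$ in (2) satisfies
$$j'=j-\delta_\ell+\delta_{\ell'}<j-\delta_\ell/2,$$
so $\tilde M_{j',\ell'}$ is known in time. This proves the claim. For $\ell<\ell^*$, step $(j,\ell+1)$ is assigned to time $j-\delta_\ell/2$, so its cell is known when needed.

### 2.3 Correctness

Call step $(j,\ell)$ *good* if $\Xi_{j,\ell}\le b_\ell$ and $\|\hat M_{j,\ell}-M_{j,\ell}\|_\infty\le b_\ell^{-3}$.

Suppose the step is good and $I_{j,\ell}\ne\emptyset$. Write $b=b_\ell$, let $i$ be the leader, and put $\alpha=\sigma_iu_i$. If there is no leader, put $\alpha=0$. The remainder is at most $b^{-6}$, so
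$$\|\hat M_{j,\ell}-\alpha\varphi_\ell(\theta_i)\|_\infty\le2b^{-3}.\tag{3}$$
This has two consequences.

- **(A)** If $|\alpha|\ge2/b$, then $I_{j,\ell+1}\ne\emptyset$.
- **(B)** If $I_{j,\ell+1}\ne\emptyset$, then $|\alpha|\ge1/(2b)\ge2/b_{\ell+1}$, and $i$ is also the leader of $I_{j,\ell+1}$.

For the last assertion, let $d_s$ be the digits of $\theta_i$. By (3), $|\hat M_s-(d_s/b)\hat M_0|\le4b^{-3}$. Since $|\hat M_0|\ge1/b$, we get $|b\hat M_s/\hat M_0-d_s|\le4/b<1/2$. So all digits are decoded correctly.

**Lemma 7.** Let $1\le\ell<\ell^*$. If steps $(j,\ell-1)$, $(j,\ell)$ and $(j,\ell+1)$ are good, then $b_\ell^5\|\tilde M_{j,\ell}-M_{j,\ell}\|_\infty\le2/b_\ell$.

*Proof.* If $I_{j,\ell}=\emptyset$, both vectors vanish. Otherwise, (B) at level $\ell-1$ shows that $I_{j,\ell}$ has a leader $i$ with $|u_i|\ge2/b_\ell$. By (A) and (B) at level $\ell$, the index $i$ also leads $I_{j,\ell+1}$.

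By (3) at level $\ell+1$, the vector $\tilde M_{j,\ell}$ is within $2b_\ell^{-9}$ of $\sigma_iu_i\varphi_\ell(\theta_i)$. The latter is within $b_\ell^{-6}$ of $M_{j,\ell}$. ∎

Lemma 7 makes no assumption on $x_{J_j}$. It therefore also cancels buckets that have no dominant coordinate.

**Lemma 8.** Every step of level $\ell$ is good with probability at least $1-b_\ell^{-1/2}$.

*Proof.* Let $(j,\ell)\in\mathcal P$, and suppose that:

1. $\Xi_{j',\ell'}\le b_\ell$ for all $(j',\ell')\in\mathcal P$ with $\ell'\le\ell$;
2. steps $(j',\ell'-1)$, $(j',\ell')$, $(j',\ell'+1)$ are good for all $(j',\ell')\in\mathcal P$ with $\ell'>\ell$.

Distinct levels in a packet differ by at least two. So (2) and Lemma 7 give
$$b_\ell^5\|\hat M_{j,\ell}-M_{j,\ell}\|_\infty\le\sum_{\ell'\le\ell-2}2b_\ell\, b_{\ell'}^5+\sum_{\ell'>\ell}\frac2{b_{\ell'}}\le4b_\ell^{14/9}+1\le b_\ell^2 .$$
Thus $(j,\ell)$ is good.

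Let $p_\ell$ be the largest probability that a step of level $\ell$ is not good. The steps in condition 2 have levels strictly above $\ell$, with at most two per level. The packets are not random, so Lemma 6 and a union bound give
$$p_\ell\le\frac{4(\ell+1)}{b_\ell}+2\sum_{s=\ell+1}^Lp_s.$$
Downward induction on $\ell$ yields $p_\ell\le4(\ell+1)/b_\ell+4b_\ell^{-3/2}\le b_\ell^{-1/2}$. ∎

*Proof of Proposition 5.* Let $i\in J_j$ be as in the statement. Consider three events:

- All steps of bucket $j$ are good. This fails with probability at most $\sum_\ell b_\ell^{-1/2}\le1/16$.
- $|\gamma_j|\le3\|x_{J_j}\|_2$. This fails with probability at most $0.01$.
- No other index shares the cell of level $L+1$ that contains $\theta_i$. This fails with probability at most $0.01$.

Suppose all three hold. Then $|u_i|\ge0.3$, and all other entries of $u_{J_j}$ are at most $|u_i|/3$ in absolute value. All remainders of level $0$ are at most $b_0^{-6}$, so $\theta_i\in I_{j,0}$. By (A) and (B), the index $i$ leads every $I_{j,\ell}$, and it is returned. ∎

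## 3. The approximation algorithms

Define $\mathrm{Find}(k)$ as follows. Hash the indices independently and uniformly into $100k$ buckets, apply Proposition 5, and read the returned coordinates exactly. This costs $O(\Phi(k))$ measurements.

**Lemma 9.** Let $x_i\ne0$ and $x_i^2\ge\|x_{-k}\|_2^2/k$. Then $\mathrm{Find}(k)$ reads $x_i$ with probability at least $1/2$. The hypothesis holds if $|x_i|\ge k^{-1/p}\|x\|_p>0$ for some $p\in[1,2]$.

*Proof.* The bucket of $i$ contains another of the $k$ largest entries with probability at most $0.01$. By Markov's inequality, the remaining entries contribute squared mass above $x_i^2/9$ to this bucket with probability at most $0.09$. Outside these events, Proposition 5 applies.

The last assertion follows from $\|x_{-k}\|_2^2\le(k^{-1/p}\|x\|_p)^{2-p}\|x\|_p^p$. ∎

For $1\le\kappa\le k$ we have
$$\Phi(\kappa)\le\frac\kappa k\Big(1+\log_2\frac k\kappa\Big)\Phi(k)\le2\sqrt{\kappa/k}\;\Phi(k).\tag{4}$$
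Each algorithm below outputs the coordinates it has read, and zero elsewhere. All calls use fresh randomness.

### Proof of the upper bounds in Theorem 2

Let $k\ge2$ be a power of two. We give algorithms of cost $O(\Phi(k))$ that achieve the stated errors with $k$ in place of $n$. This suffices: if $k\ge\sqrt n$, then $\Phi(k)=O_K(k)$, so for large $n$ we may take $k$ of order $n$. For bounded $n$, output zero.

**(a)** We use the multi-sensitivity scheme of [KW2]. For $s=0,\dots,\log_2k$, run $\mathrm{Find}(k/2^s)$ a total of $\lceil q/p\rceil(s+1)$ times. By (4), the cost is $O(\Phi(k))$.

If $2^s/k\le|x_i|^p<2^{s+1}/k$, then $i$ is missed with probability at most $2^{-(s+1)q/p}$. Hence
$$|x_i|^{q-p}\Pr(i\text{ is missed})\le k^{1-q/p}.$$
This also holds when $|x_i|^p<1/k$. Multiplying by $|x_i|^p$ and summing gives $\mathbb E\|x-\hat x\|_q^q\le k^{1-q/p}$. Jensen's inequality finishes the proof.

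**(b)** First apply (a) with $q=2$, or do nothing if $p=2$. The unread part $z$ satisfies $\mathbb E\|z\|_2\le k^{1/2-1/p}$.

Put $\kappa=\lceil k/\log_2k\rceil$, and run $\mathrm{Find}(\kappa)$ on $z$ a total of $2\log_2k$ times. Since $\log(\kappa+1)\ge c\log(k+1)$, the cost is $O(\Phi(k))$.

Suppose $z\ne0$. At most $\kappa$ entries satisfy $|z_i|\ge\|z\|_2/\sqrt\kappa$, and each is missed with probability at most $k^{-2}$. Therefore
$$\mathbb E\|x-\hat x\|_\infty\le(\kappa^{-1/2}+\kappa k^{-2})\,\mathbb E\|z\|_2\le Ck^{-1/p}\sqrt{\log k}.$$

**(c)** For a nonnegative vector, a small bucket sum certifies that all entries in the bucket are small, as in the Count-Min sketch [CM]. This is what removes the logarithm.

Initially all indices are *active*. In round $s=0,\dots,\log_2k$, put $\kappa=k/2^s$ and do the following.

1. Measure the total active mass $\mu_s$.
2. Run $\mathrm{Find}(\kappa)$ twice on the active part of $x$. Deactivate the indices that were read.
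3. Hash the remaining active indices into $4\kappa$ buckets and measure the bucket sums. Deactivate every bucket whose sum is at most $2\mu_s/\kappa$.

By (4), the cost is $O(\Phi(k))$. The last round has $\kappa=1$, so it leaves nothing active.

A positive active entry $x_i\ge\mu_s/\kappa$ survives item 2 with probability at most $1/4$. An entry $x_i<\mu_s/\kappa$ survives item 3 only if the rest of its bucket has mass above $\mu_s/\kappa$. By Markov's inequality, this also has probability at most $1/4$. Hence $\mathbb E\mu_s\le4^{-s}$.

An unread entry deactivated in round $s$ is at most $2^{s+1}\mu_s/k$. Thus
$$\mathbb E\|x-\hat x\|_\infty\le\sum_{s\ge0}2^{s+1}4^{-s}/k=4/k.\qquad∎$$

### Proof of Theorem 4

Let $\nu=\|x_{-k}\|_2^2$. There is one round for each $s\ge0$ with $8^s\le k$. Let $z^s$ be the unread part of $x$ at the start of round $s$, and put $\kappa_s=\lceil3k/(4^s\varepsilon)\rceil$. Run $\mathrm{Find}(\kappa_s)$ on $z^s$ a total of $s+7$ times. By (4), the cost is $O(\Phi(k/\varepsilon))$.

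For the analysis, we maintain a set $H_s$ with $|H_s|\le k/8^s$, outside which $z^s$ has squared mass at most
$$\Big(1+\varepsilon\sum_{t<s}2^{-t}\Big)\nu\le3\nu.$$
Let $H_0$ index the $k$ largest entries.

Since $\kappa_s\ge|H_s|$, Lemma 9 applies to each $i\in H_s$ with $(z_i^s)^2>4^s\varepsilon\nu/k$. Let $H_{s+1}$ consist of those among them that are missed. By Markov's inequality, $|H_{s+1}|>k/8^{s+1}$ with probability at most $2^{-s-4}$. The entries of $H_s$ not above the threshold have squared mass at most $2^{-s}\varepsilon\nu$.

So the invariant holds throughout with probability at least $7/8$. The final set is empty, which gives $\|x-\hat x\|_2^2\le(1+2\varepsilon)\nu$. ∎

## 4. Non-adaptive algorithms fail on the simplex

The lower bound of [KNW] concerns $B_1^m$. We need one for $\Delta^m$, and we likewise hide a spike in Gaussian noise.

Let $A$ be a matrix with $s$ rows and $m$ columns. Say that indices $u_1,\dots,u_r$ *cover* $u$ if $Ae_u=\sum_jc_jAe_{u_j}$ for some coefficients $|c_j|\le1$.

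**Lemma 10.** If $U_0,\dots,U_r$ are independent and uniform in $[m]$, then $U_1,\dots,U_r$ fail to cover $U_0$ with probability at most $s/(r+1)$.

*Proof.* Among the $r+1$ sampled columns, choose a basis of their span with maximal volume. By Cramer's rule, all the other sampled columns have coefficients in $[-1,1]$ in this basis. So at most $s$ of the samples are not covered by the others. The claim follows by exchangeability. ∎

**Proposition 11.** If $m\ge(20n)^{5n}$, then $e_n^{\text{ran-non}}(\Delta^m,\ell_\infty)\ge1/6$.

*Proof.* By Fubini's theorem, it suffices to bound the average error of a deterministic algorithm on a random input, counting only inputs in $\Delta^m$. Let $A$ be its $n\times m$ measurement matrix. Put $r=20n$ and $w=1/(20r^2)$. With independent uniform $U_j$ and standard Gaussians $g_j$, take
$$x=\tfrac12e_{U_0}+w\sum_{j=1}^r(r+g_j)e_{U_j}.$$

With probability at least $19/20$ we have $\|g\|_\infty\le r$. In that case $x\in\Delta^m$, $x_{U_0}\ge1/2$, and all other entries are at most $1/10$. Let $\hat U$ be the first position of a largest entry of the output. If also $\hat U\ne U_0$, the error is at least $1/5$.

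By Lemma 10, $U_0$ is covered with probability at least $19/20$. Condition on $U_1,\dots,U_r$, and fix coefficients $c(u)\in[-1,1]^r$ for each covered $u$. Let the $d\le n$ rows of $Q$ be an orthonormal basis of the row space of the matrix $(Ae_{U_1},\dots,Ae_{U_r})$.

When $U_0$ is covered, $Ax$, and hence $\hat U$, is a fixed function of
$$Z=Q\big(c(U_0)/(2w)+g\big).$$
Given $U_0$, the density of $Z$ is at most $(2\pi)^{-d/2}$. Also, $\|g\|_\infty\le r$ implies $\|Z\|_\infty\le\sqrt r(10r^2+r)\le r^4$. Each value of $Z$ produces only one guess. Therefore
$$\Pr(U_0\text{ covered},\ \|g\|_\infty\le r,\ \hat U=U_0)\le\frac{(2r^4)^d}{m(2\pi)^{d/2}}\le\frac{r^{4n}}m\le\frac1{20}.$$
The average error is at least $\frac{17}{20}\cdot\frac15>\frac16$. ∎

## 5. Proof of Theorem 1

### 5.1 The gains are attained

Take $m=(40n)^{10n}\le\exp(n^7)$. We have $\Delta^m\subset B_1^m\subset B_2^m$ and $\|\cdot\|_\infty\le\|\cdot\|_2$. So Proposition 11 gives $e_{2n-1}^{\text{ran-non}}\ge1/6$ for each of the problems
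$$(B_2^m,\ell_\infty),\qquad(B_1^m,\ell_2),\qquad(B_1^m,\ell_\infty),\qquad(\Delta^m,\ell_\infty).$$
By Theorem 2, their errors $e_n^{\rm ran}$ are at most constant multiples of
$$\sqrt{\log n/n},\qquad1/\sqrt n,\qquad\sqrt{\log n}/n,\qquad1/n,$$
respectively. This proves the lower bounds in all five open entries.

In view of (1), two upper bounds remain: those for Banach targets when $F$ is symmetric or a Hilbert ball. We combine the determinant method of Ullrich [Ul] with Sudakov's inequality. The point is to map the target into $\ell_\infty^N$ rather than $\ell_2^N$.

### 5.2 Two Gaussian estimates

Let $N=2n$, and let $g$ be a standard Gaussian vector in $\mathbb R^N$. Let $P$ range over the orthogonal projections of rank $n$. We use two standard facts [LT, Chapter 3].

- The median of a seminorm of $g$ is at least $c$ times its mean.
- (Sudakov) If $z_1,\dots,z_s$ have pairwise Euclidean distances at least $\eta$, then $\mathbb E\max_j\langle z_j,g\rangle\ge c\eta\sqrt{\log s}$.

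The first lemma is Heinrich's Gaussian bound [He1]. We include a proof.

**Lemma 12.** For a linear map $T$ from $\mathbb R^N$ to a finite-dimensional normed space,
$$e_n^{\rm ran}(T,B_2^N)\ge cN^{-1/2}\inf_P\mathbb E\|TPg\|.$$

*Proof.* Consider a deterministic algorithm on the input $g/R$, where $R=3\sqrt N$. We may assume that it uses exactly $n$ orthonormal functionals. Given the observations, $g=h+Pg'$, where $h$ and $P$ are determined and $g'$ is standard Gaussian.

The vector $g^-=h-Pg'$ has the same law as $g$ and yields the same observations. With probability at least $7/9$, both vectors have Euclidean norm at most $R$. With probability at least $1/2$, $\|TPg'\|$ is at least its conditional median. So both events hold with probability at least $5/18$.

The errors on $g/R$ and $g^-/R$ sum to at least $2\|TPg'\|/R$. Taking expectations and applying Fubini's theorem proves the lemma. ∎

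**Lemma 13.** Let $T$ be an $N\times N$ matrix in which each row has distance at least $\rho>0$ from the span of the other rows. Then $\mathbb E\|TPg\|_\infty\ge c\rho\sqrt{\log n}$ for every $P$.

*Proof.* The columns of $T^{-1}$ have norm at most $1/\rho$, so $\|T^{-1}\|_{\rm HS}\le\sqrt N/\rho$. Let $t_1,\dots,t_N$ be the rows of $T$. Choose a maximal $(\rho/5)$-separated subset of $\{Pt_j\}$, and let $s$ be its size.

Let $\Pi$ be the orthogonal projection whose kernel is spanned by this subset and $\ker P$. Its rank is at least $n-s$. By maximality, $\|\Pi t_j\|_2\le\rho/5$ for all $j$. Hence
$$n-s\le\operatorname{tr}(T^{-1}T\Pi)\le\|T^{-1}\|_{\rm HS}\|T\Pi\|_{\rm HS}\le N/5.$$
Thus $s>n/2$, and so $s\ge(n+1)/2\ge\sqrt n$. Sudakov's inequality finishes the proof. ∎

### 5.3 The upper bounds

Let $F$ be convex and symmetric, and assume $a_{N-1}>0$. Put $D_0=1$ and
$$D_j=\sup|\det(BSA)|.$$
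The supremum is over linear maps $A:\mathbb R^j\to X$ with $A(B_2^j)\subset F$ and contractions $B:Y\to\ell_\infty^j$. It is finite because $F$ is bounded. We claim that
$$D_j\ge\beta_j\,a_{j-1}D_{j-1},\tag{5}$$
where $\beta_j=(ej)^{-1/2}$ in general, and $\beta_j=1$ if $F$ is a Hilbert ball.

Take admissible $A,B$ of size $j-1$ with $T=BSA$ invertible. Put $E=S-SAT^{-1}BS$. The subtracted operator has rank at most $j-1$, so $\sup_{f\in F}\|Ef\|\ge a_{j-1}$.

For $f\in F$ and $\lambda\in Y'$ with $\|\lambda\|\le1$, set
$$A'(\xi,t)=\sqrt{1-1/j}\;A\xi+tf/\sqrt j,\qquad B'=(B,\lambda).$$
The map $B'$ is a contraction into $\ell_\infty^j$. The map $A'$ is admissible by symmetry, convexity and the Cauchy–Schwarz inequality. Schur's formula gives
$$|\det(B'SA')|=(1-1/j)^{(j-1)/2}j^{-1/2}\,|\det T|\,|\lambda(Ef)|.$$
Taking suprema proves (5) in general.

For a Hilbert ball, note that $EA=0$. We may therefore take $f$ orthogonal to the range of $A$. Then $A'(\xi,t)=A\xi+tf$ is admissible, which gives $\beta_j=1$.

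By (5), $D_1,\dots,D_N$ are positive. Choose admissible $A,B$ of size $N$ such that $T=BSA$ has $|\det T|\ge D_N/2$.

Any $N-1$ rows of $T$ span a parallelotope of volume at most $D_{N-1}$. To see this, delete the remaining coordinate of $B$, and compose $A$ with an isometry from $\mathbb R^{N-1}$ onto the span of these rows. Hence each row of $T$ has distance at least
$$\rho=\frac{D_N}{2D_{N-1}}\ge\tfrac12\beta_Na_{N-1}$$
from the span of the others.

Composing an algorithm for $(S,F)$ with $A$ and $B$ gives one for $T:\ell_2^N\to\ell_\infty^N$ with no larger error. Lemmas 12 and 13 now yield
$$e_n^{\rm ran}(S,F)\ge c\,\beta_{2n}\sqrt{\frac{\log n}{n}}\;a_{2n-1}(S,F).$$
This gives both remaining bounds and proves Theorem 1. ∎

### 5.4 Optimality in Theorem 2

These lower bounds go back to [He1]. Restrict to $N=2n$ coordinates, note that $B_p^N\supset N^{1/2-1/p}B_2^N$, and apply Lemma 12 to the identity.

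For (b), use Lemma 13 with $\rho=1$. For (a), use
$$\mathbb E\|Pg\|_q\ge N^{1/q-1}\,\mathbb E\|Pg\|_1=N^{1/q-1}\sqrt{2/\pi}\sum_i\sqrt{P_{ii}}\ge cN^{1/q}.$$
The last inequality holds because $0\le P_{ii}\le1$ and $\sum_iP_{ii}=n$. ∎

## 6. Proof of Theorem 3

Price and Woodruff [PW] proved a $\log\log m$ lower bound under dense Gaussian noise, by showing that the information about a spike grows at most geometrically. Such noise does not fit in $B_1^m$, so we use sparse noise at all scales.

Let $U_1,U_2,\dots$ be uniform in $[m]$ and $g_2,g_3,\dots$ standard Gaussian, all independent. Put
$$x=\sum_{i\ge1}\xi_ie_{U_i},\qquad\xi_1=1-\eta,\qquad\xi_i=w_ig_i\ \text{ with }\ w_i=\eta^2/i^2\quad(i\ge2).$$
Then $\mathbb E\sum_{i\ge2}|\xi_i|\le\eta^2$.

Fix a deterministic adaptive algorithm with observations $y_1,\dots,y_n$. We may assume that its functionals are linearly independent along every path. The *density* of a subset of $[m]^N$ means its uniform measure.

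**Lemma 14.** Let $0\le t\le n$ and $N\ge\max\{16,n,\eta^{-2}\}$. Let $(E_y)_{y\in\mathbb R^t}$ be a measurable family of subsets of $[m]^N$, each of density at most $\beta$. Then
$$\Pr\big((U_1,\dots,U_N)\in E_{(y_1,\dots,y_t)}\big)\le N^{25^t}\beta+8^t/N.$$

*Proof.* We induct on $t$, for all $N$ at once. The case $t=0$ is clear. Let $t\ge1$.

*Step 1: later indices cover the first $N$.* Fix $1\le s\le t$, and put
$$M=M_s=N^{25^{s-1}},\qquad r=M^4,\qquad N'=N+M^6\le M^7.$$
Let $A_s$ be the matrix of the first $s$ functionals. It depends only on $y_1,\dots,y_{s-1}$. Covering will refer to $A_s$.

Call $u\in[m]$ *exposed* if $r$ fresh uniform indices fail to cover it with probability above $1/2$. By Lemma 10 and Markov's inequality, the exposed indices have density at most $2s/r$. So the $N$-tuples containing an exposed index have density at most $2sN/r\le2/M^2$. By the induction hypothesis for $(s-1,N)$, some $U_i$ with $i\le N$ is exposed with probability at most $(2+8^{s-1})/N$.

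Next, split the positions $N+1,\dots,N'$ into $M^2$ blocks of length $r$. Consider the $N'$-tuples in which one of the first $N$ entries is not exposed, yet is covered by no block. They have density at most $N2^{-M^2}$. By the induction hypothesis for $(s-1,N')$, the tuple $(U_1,\dots,U_{N'})$ is of this kind with probability at most
$$M^{7\cdot25^{s-1}}N2^{-M^2}+8^{s-1}/N\le(1+8^{s-1})/N.$$
Here we used $25^{s-1}\le\log_2M$, and $7(\log_2M)^2+2\log_2M\le M^2$ for $M\ge16$.

Thus, except with probability $(3+2\cdot8^{s-1})/N$, every $v$ in the row space of $A_s$ satisfies
$$|v(U_i)|\le\sum_{N<j\le N'}|v(U_j)|\qquad\text{for all }i\le N.\tag{6}$$

*Step 2: normalized observations are bounded.* Let $\mathcal U=(U_j)_{j>N}$. Given $\mathcal U$, the tail $\sum_{j>N}\xi_je_{U_j}$ is a centered Gaussian vector with covariance form
$$\langle v,v'\rangle_{\mathcal U}=\sum_{j>N}w_j^2\,v(U_j)v'(U_j).$$
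This form is almost surely positive definite, since every index occurs in $\mathcal U$.

Apply Gram–Schmidt in this form to the algorithm's functionals, obtaining $v_1,\dots,v_t$. Put $Z_s=\sum_uv_s(u)x_u$. Inductively, $\mathcal U$ and $Z_1,\dots,Z_s$ determine $y_1,\dots,y_s$ and the next functional.

Condition on $\mathcal U$, on $(U_i,\xi_i)_{i\le N}$, and on $Z_1,\dots,Z_{s-1}$. By orthonormality,
$$Z_s=\sum_{i\le N}\xi_iv_s(U_i)+G_s,\qquad G_s\text{ standard Gaussian}.\tag{7}$$

The normalization gives $|v_s(U_j)|\le1/w_j\le Nj^2$ for $j>N$. So (6) implies $|v_s(U_i)|\le N(N')^3\le M_s^{22}$ for $i\le N$.

Each of the events $\sum_i|\xi_i|>N$ and $|G_s|>N$ has probability at most $1/N$. Hence $|Z_s|\le M_s^{24}$ for all $s\le t$, except with probability
$$\sum_{s=1}^t\frac{5+2\cdot8^{s-1}}N\le\frac{8^t}N.$$

*Step 3: integrate.* Given $\mathcal U$ and $(U_i,\xi_i)_{i\le N}$, equation (7) shows that $(Z_1,\dots,Z_t)$ has a Lebesgue density bounded by $(2\pi)^{-t/2}$. For fixed $\mathcal U$, each value of this vector determines one set $E_y$. Moreover, $(U_1,\dots,U_N)$ is uniform and independent of $\mathcal U$.

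By Fubini's theorem, the probability that $(U_1,\dots,U_N)\in E_y$ and all $|Z_s|\le M_s^{24}$ is therefore at most
$$\beta\prod_{s=1}^t\frac{2M_s^{24}}{\sqrt{2\pi}}\le\beta N^{25^t-1}.$$
Adding the exceptional probability from Step 2 completes the induction. ∎

*Proof of Theorem 3.* Take $N=16^n\lceil\eta^{-2}\rceil\le\eta^{-(2n+3)}$. Since $(2n+3)(25^n+1)\le200^n$, we have $m\ge N^{25^n+1}$.

Let $\hat U$ be the first position of a largest entry of the output. Lemma 14 with $t=n$ and $\beta=1/m$ gives
$$\Pr(\hat U=U_1)\le(1+8^n)/N\le\eta.$$

With probability at least $1-\eta$ we have $\sum_{i\ge2}|\xi_i|\le\eta$. In that case $x\in B_1^m$, $x_{U_1}\ge1-2\eta$, and all other entries are at most $\eta$. A wrong $\hat U$ then forces an error of at least $(1-3\eta)/2$. By Fubini's theorem,
$$e_n^{\rm ran}(B_1^m,\ell_\infty)\ge\tfrac12(1-2\eta)(1-3\eta)\ge\tfrac12-3\eta.$$

Letting $\eta\to0$ gives $e_n^{\rm ran}\ge\frac12$ for $\ell_1\to\ell_\infty$. One measurement attains this value: output the constant sequence $\frac12\sum_ix_i$.

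Finally, Johnson [Jo] proved that for every non-compact bounded operator $S$, the embedding $\ell_1\to\ell_\infty$ factors as $BSA$ with bounded linear $A$ and $B$. Hence $e_n^{\rm ran}(S,B_X)\ge1/(2\|A\|\|B\|)$ for all $n$. ∎
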